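# A standardization of necklaces and two positivity conjectures for lexical tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Daugherty proved that the dual lexical functions are positive in the fundamental basis. They conjectured that these functions are positive in the Young quasisymmetric Schur basis, and that their column-strict analogues are fundamental-positive. We prove both conjectures, with explicit rules for the coefficients. For the first we also give a Littlewood–Richardson rule for Grinberg's restricted product. For the second we construct a standardization of necklaces, periodic ones included, whose fibers generate fundamental quasisymmetric functions. It gives positivity under arbitrary strict inequalities from lower rows to higher rows.

## 1. Introduction

### 1.1. Definitions

Words and fillings have entries in $\mathbb P=\{1,2,\dots\}$. Words and tuples are compared lexicographically. A *necklace* is a nonempty word that is less than or equal to each of its cyclic shifts.

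The diagram of a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$ has $\alpha_i$ left-justified cells in row $i$, counted from the bottom. A *lexical tableau* is a filling whose rows are necklaces and whose first column strictly increases upward. It is *column-strict* if every column strictly increases upward, including across gaps. A filling is *standard* if it contains each of $1,\dots,n$ once.

The generating functions $\sum x^T$ of lexical tableaux and of column-strict lexical tableaux of shape $\alpha$ are denoted $\mathfrak L^*_\alpha$ and $\mathfrak{CL}^*_\alpha$.

For $D\subseteq[n-1]$, the fundamental quasisymmetric function $F_D$ is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\le\dots\le i_n$ with $i_a<i_{a+1}$ for $a\in D$. The Young quasisymmetric Schur functions $\hat S_\beta$ are recalled in Section 4. They are $F$-positive [LMW], so $\hat S$-positivity implies $F$-positivity.

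Grinberg's product $\prec$ [Gr] is bilinear. For monomials, $\mathfrak m\prec\mathfrak n=\mathfrak m\mathfrak n$ if the least variable index in $\mathfrak m$ is smaller than the least one in $\mathfrak n$, and $\mathfrak m\prec\mathfrak n=0$ otherwise. Here $\min\varnothing=\infty$.

A filling is *maj-divisible* if its row minima strictly increase upward and the major index of each row is divisible by the length of that row.

### 1.2. Previous results

Campbell and Daugherty [CD, Theorems 4.2 and 4.10] proved that
$$\mathfrak L^*_\alpha=N_{\alpha_1}\prec(N_{\alpha_2}\prec(\cdots\prec(N_{\alpha_\ell}\prec1)\cdots)),$$
where $N_m$ generates the necklaces of length $m$, and that $\mathfrak L^*_\alpha$ is $F$-positive.

Ordinary standardization does not give their $F$-expansion. They instead replace lexical tableaux by maj-divisible fillings, using an equinumeration of Ahlbach and Swanson [AS]. This replacement keeps the content of each row but does not control the positions of its entries, so it does not handle column conditions. They posed two conjectures.

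* **[CD, Conjecture 4.14].** Every $\mathfrak L^*_\alpha$ is $\hat S$-positive. This was checked for $n\le9$.
* **[CD, Conjecture 6.6].** Every $\mathfrak{CL}^*_\alpha$ is $F$-positive. This was checked for $n\le8$.

To my knowledge both have remained open. The closest known results are these.

* Allen, Hallam and Mason [AHM] proved $\hat S$-positivity of the dual immaculate functions, which are the iterated products above with $h_m$ in place of $N_m$. Lee and Oh [LO] lifted this to a filtration of $0$-Hecke modules.
* Haglund, Luoto, Mason and van Willigenburg [HLMW2] proved $\hat S$-positivity of the unrestricted product $s_\lambda\hat S_\alpha$.
* Gessel and Reutenauer [GR] gave a standardization with fundamental fibers for *aperiodic* necklaces.

### 1.3. New results

Let $S$ be any standard filling of shape $\alpha$. In each row, find the largest entry $b$ such that the entries $\le b$ of that row increase from left to right. Write the auxiliary number $b+\frac12$ after the end of the row. For an entry $a$, let $a^+$ be the number immediately to its right. Define
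$$\operatorname{LDes}(S)=\{a\in[n-1]:\ a+1\text{ is in a higher row than }a,\text{ or is in the same row and }a^+>(a+1)^+\}.$$

For a filling $T$ of the same shape, let $T_a$ be its entry in the cell where $S$ has $a$. Put
$$C(S)=\{T:\ T_1\le\dots\le T_n,\text{ and }T_a<T_{a+1}\text{ for }a\in\operatorname{LDes}(S)\}.$$
The generating function of $C(S)$ is $F_{\operatorname{LDes}(S)}$.

**Theorem A (standardization).** Every filling $T$ of shape $\alpha$ lies in $C(S)$ for exactly one standard filling $S$. For this $S$:

1. A row of $T$ is a necklace if and only if the same row of $S$ is a necklace.
2. If a cell $c$ is in a lower row than a cell $d$, then $T(c)<T(d)$ if and only if $S(c)<S(d)$.

**Theorem B.** Let $E$ be any set of pairs of cells $(c,d)$ with $c$ in a lower row than $d$. Let $\mathcal T_E$ be the set of fillings of shape $\alpha$ whose rows are necklaces and which satisfy $T(c)<T(d)$ for all $(c,d)\in E$. Then
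$$\sum_{T\in\mathcal T_E}x^T=\sum_{S\in\mathcal T_E\text{ standard}}F_{\operatorname{LDes}(S)}.$$
In particular, $\mathfrak{CL}^*_\alpha=\sum_SF_{\operatorname{LDes}(S)}$, summed over standard column-strict lexical tableaux of shape $\alpha$. Thus Conjecture 6.6 of [CD] holds.

Taking $E$ to be the pairs in the first column recovers the $F$-positivity theorem of [CD], now with an expansion over standard lexical tableaux themselves.

For the last theorem, let $\operatorname{sort}(\beta)$ be the partition obtained by sorting a composition $\beta$. Let $K_\beta$ be the unique semistandard Young tableau of content $\beta$ and shape $\operatorname{sort}(\beta)$. Call a word *extremal* if its Schensted insertion tableau is $K_\beta$ for some composition $\beta$ (all parts positive). The *reading word* of a filling lists its rows from top to bottom, each from left to right. For a Young composition tableau $U$ (see Section 4), let $\rho(U)$ be the semistandard Young tableau obtained by sorting its columns.

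**Theorem C.**

1. For every composition $\alpha$,
$$\mathfrak L^*_\alpha=\sum_T\hat S_{\operatorname{content}(T)},$$
summed over the maj-divisible fillings $T$ of shape $\alpha$ with extremal reading word. Thus Conjecture 4.14 of [CD] holds.
2. Let $\lambda$ be a nonempty partition. Then $s_\lambda\prec\hat S_\alpha=\sum_\beta c^\beta_{\lambda\alpha}\hat S_\beta$, where $c^\beta_{\lambda\alpha}$ counts the pairs $(U,V)$ such that:
   * $U$ is a Young composition tableau of shape $\alpha$ with no entry $1$;
   * $V$ is a semistandard Young tableau of shape $\lambda$;
   * the plactic product $\rho(U)\cdot V$ equals $K_\beta$.
3. If $f_1,\dots,f_\ell$ are Schur-positive symmetric functions without constant term, then $f_1\prec(f_2\prec(\cdots\prec(f_\ell\prec1)\cdots))$ is $\hat S$-positive.

One cannot replace $F$-positivity by $\hat S$-positivity in Theorem B, since $\mathfrak{CL}^*_{(2,3)}$ is not $\hat S$-positive [CD, Example 6.7].

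## 2. Standardizing necklaces

Let $\sigma=\sigma_1\cdots\sigma_m$ be a permutation of $[m]$. Let $k(\sigma)$ be the largest $k$ such that $1,2,\dots,k$ occur from left to right in $\sigma$, and set
$$\sigma_{m+1}=k(\sigma)+\tfrac12 .$$
Let $C(\sigma)$ be the set of words $w\in\mathbb P^m$ such that
$$\sigma_i<\sigma_j\iff(w_i,\sigma_{i+1})<(w_j,\sigma_{j+1})\qquad\text{for all }i,j\in[m].\tag{1}$$
This is the one-row case of $C(S)$.

If one takes $\sigma_{m+1}=\frac12$ instead, then (1) is the usual characterization of the ranks of the suffixes of $w$; see [KTV]. The sets with $\sigma_1=1$ then partition the aperiodic necklaces, as in [GR]. The new ingredient here is the choice of $\sigma_{m+1}$.

**Theorem 2.1.** The sets $C(\sigma)$ partition $\mathbb P^m$. A word in $C(\sigma)$ is a necklace if and only if $\sigma_1=1$.

For example, the necklaces of length $4$ are partitioned as follows.

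| $\sigma$ | $\sigma_5$ | $C(\sigma)$ |
|---|---|---|
| 1234 | 4.5 | $w_1\le w_2\le w_3\le w_4$ |
| 1243 | 3.5 | $w_1\le w_2<w_4<w_3$ |
| 1324 | 2.5 | $w_1\le w_3<w_2\le w_4$ |
| 1342 | 2.5 | $w_1<w_4\le w_2<w_3$ |
| 1423 | 3.5 | $w_1<w_3\le w_4<w_2$ |
| 1432 | 2.5 | $w_1<w_4<w_3\le w_2$ |

We use three elementary facts. Let $u$ be a nonempty finite word, let $u^\infty=uuu\cdots$, and let $t$ be an infinite word.

**(W1)** We have $ut<t$, $ut=t$ or $ut>t$ according as $u^\infty<t$, $u^\infty=t$ or $u^\infty>t$.

Indeed, if $ut<t$, then $t>ut>u^2t>\cdots$, so $u^\infty\le ut<t$. The other two cases are analogous, and the three cases are exhaustive.

**(W2)** The word $u$ is a necklace if and only if $u^\infty$ is less than or equal to each of its tails. In particular, being a necklace depends only on $u^\infty$.

This holds because the tails of $u^\infty$ are the infinite powers of the cyclic shifts of $u$. These tails are also the words $vu^\infty$, with $v$ a suffix of $u$. So by (W1), $u$ is a necklace if and only if $u^\infty\le v^\infty$ for every nonempty suffix $v$ of $u$.

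**(W3)** If $v$ is the shortest word with $v^\infty=u^\infty$, then $u$ is a power of $v$.

### Proof of Theorem 2.1

Fix $w\in\mathbb P^m$. For $i\in[m]$ put
$$s_i=w_i\cdots w_m,\qquad z_i=s_i^\infty,$$
and let $s_{m+1}$ be the empty word. Call $i\in[m]$ *bad* if $s_i$ is not a necklace.

Every weakly increasing word is a necklace, and every necklace starts with its least letter. Hence $w$ has no bad index if and only if it is weakly increasing, that is, if and only if $w\in C(12\cdots m)$. It therefore suffices to prove two statements.

* *Existence.* If $w$ has a bad index, we can construct $\sigma$ such that $w\in C(\sigma)$, and $\sigma_1=1$ exactly when $w$ is a necklace.
* *Uniqueness.* If $w\in C(\sigma)$ and $\sigma$ is not the identity, then $w$ has a bad index and $\sigma$ is the permutation so constructed.

For an infinite word $t$, define a total order on $[m+1]$ by
$$i<_tj\iff s_it<s_jt,\ \text{ or }\ s_it=s_jt\text{ and }i>j.$$
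For $i,j\in[m]$ it satisfies
$$i<_tj\iff w_i<w_j,\ \text{ or }\ w_i=w_j\text{ and }i+1<_tj+1.\tag{2}$$
By (W1), the indices preceding $m+1$ in this order form the set
$$L_t=\{i\in[m]:z_i<t\}.$$

**Existence.** Put
$$t=\min\{z_i:i\text{ is bad}\},\tag{3}$$
and let $\sigma_i$ be the rank of $i$ in $([m],<_t)$. Let $q\in[m]$ be the largest index with $z_q=t$. By (W2), $q$ is bad. By (W1) and the rule for ties, $q$ immediately follows $m+1$ in $<_t$. Thus $\sigma_q=|L_t|+1$.

Let $i\in L_t$ and $i<j\le m$, and write $s_i=us_j$. By (3), $s_i$ is a necklace, so
$$u(s_jz_i)=z_i\le s_jz_i.$$
By (W1), $u^\infty\le s_jz_i<s_jt$. By (W1) again, $s_it=u(s_jt)<s_jt$. Therefore $\sigma_i<\sigma_j$. It follows that the values $1,\dots,|L_t|$ occur from left to right in $\sigma$.

Since $q$ is bad, some $j>q$ has $z_j<z_q=t$. So $L_t$ is nonempty, and the value $|L_t|+1$ occurs to the left of the value $|L_t|$. Hence $k(\sigma)=|L_t|$. The numbers $\sigma_1,\dots,\sigma_{m+1}$ therefore induce the order $<_t$ on $[m+1]$, and (2) gives $w\in C(\sigma)$.

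We have also shown that $\sigma_1=1$ if and only if $1\in L_t$. If $1\in L_t$, then $w$ is a necklace by (3). Conversely, suppose $w$ is a necklace. By (W2), $z_1\le z_q$, and equality is impossible because $q$ is bad. So $1\in L_t$.

**Uniqueness.** Suppose $w\in C(\sigma)$ and $k=k(\sigma)<m$. Now define $q$ by $\sigma_q=k+1$, and put $t=z_q$.

*Step 1. The numbers $\sigma_1,\dots,\sigma_{m+1}$ induce the order $<_t$.*

Define $f:[m]\to[m]$ by $f(i)=i+1$ for $i<m$ and $f(m)=q$. Then
$$\sigma_{f(i)}=\lceil\sigma_{i+1}\rceil,\qquad s_it=w_iw_{f(i)}w_{f^2(i)}\cdots .$$
Let $i,j\in[m]$ with $\sigma_i\le\sigma_j$. By (1), either $w_i<w_j$, or $w_i=w_j$ and $\sigma_{f(i)}\le\sigma_{f(j)}$. Iterating gives
$$\sigma_i\le\sigma_j\implies s_it\le s_jt.$$
This implication extends to $i,j\in[m+1]$, because $\lceil\sigma_{m+1}\rceil=\sigma_q$ and $s_{m+1}t=s_qt$.

It remains to check ties. Let $v$ be the shortest word with $v^\infty=t$, let $p=|v|$, and let $v^e$ be the highest power of $v$ that is a suffix of $w$. By (W1) and (W3), the indices $i$ with $s_it=t$ are
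$$a_h=m+1-hp,\qquad 0\le h\le e.$$
For $1\le h<e$, both $s_{a_{h+1}}$ and $s_{a_h}$ begin with $v$. Applying (1) $p$ times shows that $\sigma_{a_{h+1}}-\sigma_{a_h}$ and $\sigma_{a_h}-\sigma_{a_{h-1}}$ have the same sign. So $h\mapsto\sigma_{a_h}$ is strictly monotone. It is increasing, because $q$ is one of $a_1,\dots,a_e$ and $\sigma_q>\sigma_{m+1}$.

Now suppose $i<j\le m+1$ and $s_it=s_jt$. Deleting the first $r=m+1-j$ letters from both sides gives $s_{i+r}t=t$. By the preceding paragraph, $\sigma_{i+r}>\sigma_{m+1}$. The deleted letters agree, so $r$ applications of (1) give $\sigma_i>\sigma_j$. This proves Step 1.

*Step 2. The word $w$ has a bad index, and $t$ is given by (3).*

By Step 1, $L_t=\{i\in[m]:\sigma_i\le k\}$. The value $k$ lies to the right of $k+1$, so some $j>q$ has $z_j<z_q$. Thus $q$ is bad. We must show that no element of $L_t$ is bad.

Suppose otherwise, and let $i$ be the largest bad element of $L_t$. Choose $j$ with $i<j\le m$ and $z_j<z_i$. By (W1),
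$$s_jz_i<z_i=s_iz_i.\tag{4}$$
Since $\sigma_i\le k$ and $i<j$, the definition of $k$ gives $\sigma_i<\sigma_j$. By Step 1 and the rule for ties,
$$s_it<s_jt.\tag{5}$$

If $s_j$ were not a prefix of $s_i$, their first mismatch would decide (4) and (5) in the same direction. Hence $s_i=s_js_l$ for some $l$ with $i<l\le m$. Cancelling $s_j$ in (4) and (5) gives $z_i<s_lz_i$ and $s_lt<t$. By (W1),
$$z_j<z_i<z_l<t.\tag{6}$$
In particular $l\in L_t$, and $s_l$ is a necklace by the maximality of $i$.

Write $s_i=us_j$. From $us_j=s_js_l$ we get $u^Ns_j=s_js_l^N$ for every $N$. Taking $N$ large shows that $s_j$ is a suffix of a power of $s_l$. Thus $s_jz_l$ is a tail of $z_l$. By (W2), $s_jz_l\ge z_l$, and so $z_j\ge z_l$ by (W1). This contradicts (6).

Steps 1 and 2 show that $\sigma$ is the permutation constructed in the existence part. ∎

## 3. Fundamental expansions

### Proof of Theorem A

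Let $S$ be a standard filling. By the definition of $\operatorname{LDes}$, we have $T\in C(S)$ if and only if the triples
$$\bigl(T_a,\ -\operatorname{row}(a),\ a^+\bigr),\qquad a=1,\dots,n,\tag{7}$$
strictly increase with $a$.

Let $\sigma^{(i)}$ be the permutation with the same relative order as row $i$ of $S$. That row, followed by its auxiliary number, has the same relative order as $\sigma^{(i)}$ followed by $k(\sigma^{(i)})+\frac12$.

Compare the triples (7) in pairs, first within a row and then across rows. We find that $T\in C(S)$ is equivalent to the following two conditions together.

* (i) Row $i$ of $T$ belongs to $C(\sigma^{(i)})$, for every $i$.
* (ii) Whenever $c$ is in a lower row than $d$, we have $S(c)<S(d)$ if and only if $T(c)<T(d)$.

Given $T$, Theorem 2.1 and (i) determine every $\sigma^{(i)}$. Condition (ii) determines all comparisons between different rows. So there is at most one $S$.

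For existence, take the permutations $\sigma^{(i)}$ supplied by Theorem 2.1. Number the cells $(i,j)$ in increasing order of
$$\bigl(T(i,j),\,-i,\,\sigma^{(i)}_j\bigr).$$
The resulting standard filling satisfies (ii). By (1), $T(i,j)<T(i,j')$ implies $\sigma^{(i)}_j<\sigma^{(i)}_{j'}$. So row $i$ of this filling has relative order $\sigma^{(i)}$, and (i) holds too.

Assertion 2 of the theorem is (ii). Assertion 1 follows from Theorem 2.1, because a word with distinct letters is a necklace exactly when it starts with its least letter. ∎

### Proof of Theorem B

By Theorem A, a filling in $C(S)$ belongs to $\mathcal T_E$ if and only if $S$ does. Hence $\mathcal T_E$ is the disjoint union of the sets $C(S)$ over standard $S\in\mathcal T_E$. Take generating functions. For $\mathfrak{CL}^*_\alpha$, let $E$ consist of all pairs in a common column. ∎

**Example.** There are five standard column-strict lexical tableaux of shape $(2,3)$.

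| top row | 345 | 354 | 245 | 254 | 253 |
|---|---|---|---|---|---|
| bottom row | 12 | 12 | 13 | 13 | 14 |
| $\operatorname{LDes}$ | $\{2\}$ | $\{2,3,4\}$ | $\{1,3\}$ | $\{1,3,4\}$ | $\{1,2,4\}$ |

Thus $\mathfrak{CL}^*_{(2,3)}=F_{\{2\}}+F_{\{2,3,4\}}+F_{\{1,3\}}+F_{\{1,3,4\}}+F_{\{1,2,4\}}$.

### A geometric consequence

Theorem 2.1 also applies to a quotient complex of the kind studied by Reiner [Re]. Call a word *packed* if its set of letters is $[r]$ for some $r$. The face poset $\Sigma_m$ of the Coxeter complex of the symmetric group consists of the packed words of length $m$. Here $u\le w$ if $u$ is obtained from $w$ by applying a weakly increasing map to the letters. Its maximal elements are the permutations, and $\mathbb Z/m$ acts on it by cyclic shifts.

**Corollary 3.1.** For every $m$, the quotient $\Sigma_m/(\mathbb Z/m)$ is partitionable. That is, it is a disjoint union of intervals whose top elements are its maximal elements.

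*Proof.* The faces below a permutation $\sigma$ correspond to subsets $J\subseteq[m-1]$, by merging the values $a$ and $a+1$ for each $a\notin J$. The content of such a face determines $J$. So the quotient map identifies this Boolean lattice with the set of orbits below the orbit of $\sigma$.

The packed words in $C(\sigma)$ form the interval $J\supseteq\operatorname{LDes}(\sigma)$. Every orbit contains exactly one necklace. By Theorem 2.1, the images of these intervals for $\sigma_1=1$ partition the quotient. ∎

## 4. Young quasisymmetric Schur expansions

As in [AHM] and [HLMW2], we use Mason's insertion. The additional point is that it keeps track of the left-to-right minima of an arbitrary word.

### 4.1. Known facts

Write $P(w)$ and $Q(w)$ for the Schensted insertion and recording tableaux of a word $w$. We use the following standard properties [Fu].

* The map $w\mapsto(P(w),Q(w))$ is a bijection onto pairs consisting of a semistandard and a standard Young tableau of the same shape.
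* We have $P(uv)=P(u)\cdot P(v)$.
* The descent set of $w$ equals that of $Q(w)$.
* The tableau $Q(uv)$ and the length $|u|$ determine $Q(u)$, by restriction, and $Q(v)$, by rectification and shifting the entries [Fu, §5.1].

A *Young composition tableau* is a filling $Y$ of a composition diagram with weakly increasing rows and a strictly increasing first column, satisfying the following rule. Cells are written (row, column), and missing cells have entry $\infty$.

> **Triple rule.** If $(i,c)$ is a cell of the diagram, $c\ge2$ and $j>i$, then it is not the case that $Y(j,c-1)\le Y(i,c)\le Y(j,c)$.

The function $\hat S_\beta$ is the generating function of the Young composition tableaux of shape $\beta$. These functions form a basis of the quasisymmetric functions [LMW].

Mason's insertion $a\to Y$ is defined as follows.

1. Append one entry $\infty$ to each row.
2. Scan the columns $c\ge2$ from right to left, each from top to bottom, carrying a letter $y$. Initially $y=a$.
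3. At a cell $(r,c)$ with $Y(r,c-1)\le y<Y(r,c)$, deposit $y$ and pick up the old entry. Stop if the entry picked up is $\infty$.
4. If the scan ends without stopping, make the carried letter a new row, placed so that the first column increases.

The remaining entries $\infty$ are then removed. Every test in step 3 involves two entries that have not yet been changed. Existing entries of the first column are never changed.

We use the following result of Mason [Ma]. See [HLMW1] for its form for composition tableaux, and [LMW] and [AHM, §3] for the Young convention used here.

> **Mason's theorem.** The map $\rho$, which sorts each column and closes its gaps, is a content-preserving bijection from Young composition tableaux to semistandard Young tableaux. It takes a tableau of shape $\beta$ to one of shape $\operatorname{sort}(\beta)$. The filling $a\to Y$ is a Young composition tableau, and $\rho(a\to Y)$ is the Schensted row insertion of $a$ into $\rho(Y)$.

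Put $Y(w)=\rho^{-1}(P(w))$. It is obtained by inserting the letters of $w$ in order.

The next lemma is essentially the recording triple rule of [AHM]. We include a proof for arbitrary words.

**Lemma 4.1.** If the new cell of $a\to Y$ is in column $c$, then no row below it has length $c$.

*Proof.* Suppose row $i$ lies below the new cell and has length $c$. Put $b=Y(i,c)$. The scan visits the appended cell $(i,c+1)$ without stopping, so the letter carried there is less than $b$.

We claim that every letter picked up afterwards is less than $b$. Otherwise, the first exception occurs at a cell $(r,d)$ with $d\in\{c,c+1\}$ and
$$Y(r,d-1)\le y<b\le Y(r,d).$$

If $d=c+1$, then $r<i$, and $Y(r,d)$ is finite because the scan does not stop in this column. The inequalities $Y(i,c)\le Y(r,c+1)\le Y(i,c+1)=\infty$ violate the triple rule.

If $d=c$, then $(r,c)$ is weakly above the new cell, so $r>i$. The inequalities $Y(r,c-1)\le Y(i,c)\le Y(r,c)$ violate the triple rule. This proves the claim.

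If $c\ge2$, the claim contradicts the fact that the scan ends by picking up $\infty$. If $c=1$, the last carried letter is less than $Y(i,1)$. The new row is then placed below row $i$, again a contradiction. ∎

### 4.2. Classes of words

Call $j$ a *record* of $w$ if $w_j<w_i$ for all $i<j$. For a composition $\beta$ of $n$ and a standard Young tableau $Q$ of shape $\operatorname{sort}(\beta)$, define the *class*
$$\mathcal K(Q,\beta)=\{w:\ Q(w)=Q\text{ and }Y(w)\text{ has shape }\beta\}.$$
The classes partition $\mathbb P^n$.

**Proposition 4.2.**

1. All words in a class have the same set of records. For each $j$, they also have the same shape of $Y(w_1\cdots w_j)$.
2. If $W\subseteq\mathbb P^n$ is a union of classes, then
$$\sum_{w\in W}x^w=\sum_{w\in W\text{ extremal}}\hat S_{\operatorname{content}(w)}.$$

In particular, the formula holds whenever membership in $W$ depends only on $Q(w)$ and the set of records of $w$.

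*Proof.* (1) Let $c_j$ be the column of $Q$ containing $j$, and let $\beta^{(j)}$ be the shape of $Y(w_1\cdots w_j)$. By Mason's theorem, the $j$th insertion creates a cell in column $c_j$.

By Lemma 4.1, $\beta^{(j-1)}$ is obtained from $\beta^{(j)}$ by subtracting $1$ from its first part equal to $c_j$, and deleting that part if it becomes $0$. Since $\beta^{(n)}=\beta$, the pair $(Q,\beta)$ determines every $\beta^{(j)}$.

The least entry of a Young composition tableau is the first entry of its bottom row. Insertion does not change existing entries of the first column. Hence $j$ is a record exactly when the $j$th insertion creates a new bottom row. By Lemma 4.1, this happens exactly when $c_j=1$ and $\beta^{(j)}_1=1$. This condition depends only on $(Q,\beta)$.

(2) The map $w\mapsto Y(w)$ is a content-preserving bijection from $\mathcal K(Q,\beta)$ to the Young composition tableaux of shape $\beta$. So the class has generating function $\hat S_\beta$.

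For a composition $\gamma$, let $Y_\gamma$ be the filling of shape $\gamma$ whose $i$th row contains only the letter $i$. It is a Young composition tableau. Its image under $\rho$ has content $\gamma$ and shape $\operatorname{sort}(\gamma)$, so it is $K_\gamma$.

Thus $w$ is extremal of content $\gamma$ if and only if $Y(w)=Y_\gamma$. It follows that $\mathcal K(Q,\beta)$ contains exactly one extremal word, and that word has content $\beta$. Sum over the classes in $W$. ∎

### 4.3. Proof of Theorem C

(1) For every multiset of $m$ letters, the number of its arrangements that are necklaces equals the number whose major index is divisible by $m$ [AS, Theorem 1.7]. The first column of a lexical tableau consists of its row minima. Applying the equinumeration row by row, as in [CD], gives
$$\mathfrak L^*_\alpha=\sum_{w\in W}x^w,$$
where $W$ is the set of reading words of maj-divisible fillings of shape $\alpha$.

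Factor a word of length $n$ as $w=v_\ell\cdots v_1$, with $|v_i|=\alpha_i$. Then $w\in W$ if and only if
$$\alpha_i\mid\operatorname{maj}(v_i)\text{ for all }i,\qquad\text{and}\qquad\min v_\ell>\dots>\min v_1.$$
The first condition depends only on the descent set of $w$, and hence only on $Q(w)$. The second holds exactly when every factor $v_i$ contains a record position of $w$. Proposition 4.2 now gives the formula.

(2) Fix standard Young tableaux $Q_0$ and $Q_1$ of shapes $\operatorname{sort}(\alpha)$ and $\lambda$. Put
$$W=\{uv:\ u\in\mathcal K(Q_0,\alpha),\ Q(v)=Q_1,\ \min v<\min u\}.$$
By the definition of $\prec$, the generating function of $W$ is $s_\lambda\prec\hat S_\alpha$.

The class of $uv$ determines $Q(u)$ and $Q(v)$. By Proposition 4.2(1), it also determines the shape of $Y(u)$ and whether some record of $uv$ lies in $v$. The latter is equivalent to $\min v<\min u$. So $W$ is a union of classes.

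By Proposition 4.2(2), $c^\beta_{\lambda\alpha}$ is the number of $uv\in W$ with $P(u)\cdot P(v)=K_\beta$. Since $K_\beta$ contains the letter $1$, the condition $\min v<\min u$ says here that $u$ contains no $1$. With $Q_0$ and $Q_1$ fixed, the map $uv\mapsto(Y(u),P(v))$ is therefore a bijection from these words to the pairs $(U,V)$ in the statement.

(3) This follows from (2) by bilinearity and induction on $\ell$, starting from $1=\hat S_\varnothing$. ∎

**Example.** For $\alpha=(3,1)$, the extremal reading words of maj-divisible fillings are $2111$, $2122$, $2321$, $3321$ and $4321$. Hence
$$\mathfrak L^*_{(3,1)}=\hat S_{(3,1)}+\hat S_{(1,3)}+\hat S_{(1,2,1)}+\hat S_{(1,1,2)}+\hat S_{(1,1,1,1)}.$$

## References

[AHM] E. E. Allen, J. Hallam and S. K. Mason, *Dual immaculate quasisymmetric functions expand positively into Young quasisymmetric Schur functions*, J. Combin. Theory Ser. A 157 (2018), 70–108.

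[AS] C. Ahlbach and J. P. Swanson, *Cyclic sieving, necklaces, and branching rules related to Thrall's problem*, Electron. J. Combin. 25 (2018); arXiv:1808.06043.

[CD] J. M. Campbell and S. Daugherty, *Lexical tableaux and quasisymmetric functions*, arXiv:2511.00713.

[Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[GR] I. M. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993), 189–215.

[Gr] D. Grinberg, *Dual creation operators and a dendriform algebra structure on the quasisymmetric functions*, Canad. J. Math. 69 (2017), 21–53.

[HLMW1] J. Haglund, K. Luoto, S. Mason and S. van Willigenburg, *Quasisymmetric Schur functions*, J. Combin. Theory Ser. A 118 (2011), 463–490.

[HLMW2] J. Haglund, K. Luoto, S. Mason and S. van Willigenburg, *Refinements of the Littlewood–Richardson rule*, Trans. Amer. Math. Soc. 363 (2011), 1665–1686.

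[KTV] G. Kucherov, L. Tóthmérész and S. Vialette, *On the combinatorics of suffix arrays*, Inform. Process. Lett. 113 (2013), 915–920.

[LMW] K. Luoto, S. Mykytiuk and S. van Willigenburg, *An Introduction to Quasisymmetric Schur Functions*, Springer, 2013.

[LO] S.-Y. Lee and Y.-T. Oh, *Distinguished filtrations of the 0-Hecke modules for dual immaculate quasisymmetric functions*, arXiv:2501.11304.

[Ma] S. Mason, *A decomposition of Schur functions and an analogue of the Robinson–Schensted–Knuth algorithm*, Sém. Lothar. Combin. 57 (2008), Art. B57e.

[Re] V. Reiner, *Quotients of Coxeter complexes and P-partitions*, Mem. Amer. Math. Soc. 95 (1992), no. 460.
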